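\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title{Odd powers of nonnegative ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every degree, the nonnegative ternary forms that have an
odd power which is a sum of squares. This extends the criterion of Baldi,
Blekherman, Kozhasov, Plaumann, Reznick and Sinn for sextics. Following
Koll\'ar, we turn inequalities on the real plane into regularity on a real
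blow-up; we then apply Schm\"udgen's theorem on a contraction of that blow-up.
\end{abstract}

\maketitle

This note is about forms $0\neq f\in\R[x,y,z]$ of degree $2k>0$ that are
nonnegative on $\R^3$. Such a form need not be a sum of squares, and Stengle
\cite{ste} found one for which no odd power is a sum of squares either.
Forms with this property are called \emph{stubborn} \cite{bkr}.

By Hilbert's theorem there are no stubborn ternary forms of degree $\leq 4$,
and the stubborn sextics were recently classified in \cite{six}. As far as we
know, the classification has been open in every higher degree.
Theorem~\ref{main.thm} gives it for all $k$. See \cite{rez, bkr, six} for the
background and for many examples. Forms in four or more variables are
discussed briefly in Remark~\ref{4var.rem}.

Suppose that an irreducible factor $q$ of $f$ has infinitely many zeros in
$\PP^2(\R)$. Then $q$ changes sign, so $q^2$ divides $f$. Moreover, if
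$f^r=\sum g_i^2$, then $q^r$ divides every $g_i$. Hence $f$ is stubborn iff
$f/q^2$ is. \emph{We therefore assume throughout that $f$ has only finitely
many zeros in $\PP^2(\R)$.}

\begin{defn}[Real resolution]\label{res.defn}
Blow up a real zero of $f$. Since $f$ does not change sign, its multiplicity
there is even, and its birational transform is again nonnegative with finitely
many real zeros. Repeat this as long as a real zero is left. An isolated real
point of a reduced curve is singular, so each step lowers the arithmetic genus
of the reduced curve, and the process stops.

We obtain $\pi:X\to\PP^2$, a composite of $n$ blow-ups of real points. Let
$2a_1,\dots,2a_n$ be the successive multiplicities, $E_1,\dots,E_n$ the total
transforms of the exceptional curves, and $H$ the pull-back of a line. Let
$\sigma$ be the section defining $E:=\sum a_iE_i$, and set
$$
D:=kH-E,\qquad F:=\pi^*f/\sigma^2\in H^0\bigl(X,\OO_X(2D)\bigr),\qquad
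\delta(f):=\tsum a_i^2 .
$$
Then $F$ is positive on $X(\R)$, its zero divisor $C$ is the birational
transform of $(f=0)$, and $D^2=k^2-\delta(f)$.
\end{defn}

The number $\delta(f)$ is the SOS-invariant of \cite{bkr}. If the Hessian is
nondegenerate at every real zero, then $\delta(f)$ is the number of real zeros.
The earlier results closest to ours are the following; our proofs do not use them.

\begin{thm}\label{known.thm} Let $f$ be as above.
\begin{enumerate}
\item \cite{sch} If $f$ has no real zeros, then it is not stubborn.
\item \cite{bkr} If $f$ is irreducible and $\delta(f)>k^2$, then $f$ is stubborn.
\item \cite{bkr} If $f$ spans an extreme ray of the cone of nonnegative sextics
and is not a sum of squares, then $f$ is stubborn.
\item \cite{six} A sextic that is not a sum of squares is stubborn iff
$\delta(f)\geq 9$.
\end{enumerate}
\end{thm}

(The last result is stated in \cite{six} with the real delta invariant, which
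equals $\delta(f)$ when the real zeros are double points.)
In higher degrees $\delta(f)$ does not decide the question. One also has to
look at the curves of $X$ that avoid $C$.

\begin{defn}\label{split.defn}
Let $X$ be any smooth, projective, geometrically connected surface over $\R$,
$D$ a divisor on $X$, and $0\neq F\in H^0(X,\OO_X(2D))$ a section that is
positive on $X(\R)$. Set $C:=(F=0)$.

We see in Paragraph~\ref{contr.say} that $D$ is big iff some connected component
of $C_{\C}$ supports a divisor of positive self-intersection, and that this
component is then unique. Assume this, and write $C=C_0+C_1$, where $C_0$ is
the part of $C$ on this component. Let $\Gamma$ be the union of all irreducible
curves of $X_{\C}$ that are disjoint from $C_0$. It is a reduced curve defined
over $\R$, possibly empty, and it contains the support of $C_1$.

We say that $F$ is \emph{split} if
\begin{enumerate}
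\item $C_1=2B$ for a divisor $B$, defined by a real section $\beta$, and
\item the restriction of $F/\beta^2$ to $\Gamma$ is the square of an element of
the real vector space $H^0\bigl(\Gamma,\OO_\Gamma(D-B)\bigr)$.
\end{enumerate}
\end{defn}

Here is the classification.

\begin{thm}\label{main.thm}
Let $f$ be a nonnegative ternary form with finitely many real zeros, and let
$D,F$ be as in Definition~\ref{res.defn}. Then some odd power of $f$ is a sum
of squares iff
\begin{enumerate}
\item $f$ is a sum of two squares, or
\item $D$ is big and $F$ is split.
\end{enumerate}
\end{thm}

Proposition~\ref{check.prop} shows that the criterion can be tested in finitely
many steps. It takes a simpler form in two cases.

\begin{cor}\label{num.cor} Assume that $k\geq 3$.
\begin{enumerate}
\item If $f$ is irreducible over $\C$, then it is stubborn iff either
$\delta(f)\geq k^2$, or $\delta(f)<k^2$ and $F|_\Gamma$ is not a square.
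\item If $\delta(f)<3k$, then $f$ is not stubborn.
\end{enumerate}
\end{cor}

A sextic that is not a sum of squares is irreducible over $\C$, by Hilbert's
theorem. For $k=3$ the bounds $3k$ and $k^2$ coincide, and we recover
(\ref{known.thm}.4). By contrast, (\ref{known.thm}.3) is special to sextics.

\begin{cor}\label{extr.cor}
For every $k\geq 4$ there is a form that spans an extreme ray of the cone of
nonnegative ternary forms of degree $2k$, is not a sum of squares, and has an
odd power that is a sum of squares.
\end{cor}

\begin{exmp}\label{cubic.exmp}
The bound $3k$ is sharp for every $k\geq 3$. The construction is a variant of
Hilbert's; lifting stubborn forms from curves is studied in \cite{six}.

Let $T=(t=0)$ be a smooth real cubic with $T(\R)$ connected. Choose distinct
real points $p_1,\dots,p_{3k}\in T$ such that $\eta:=\OO_T(k)(-\sum p_i)$ has
order 2. There is a real form $g$ of degree $2k$ that cuts out $2\sum p_i$ on
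$T$, and we may take $g\geq 0$ on $T(\R)$. Since $H^1(T,\eta(k-3))=0$, we can
add a multiple of $t$ to $g$ to make it singular at every $p_i$. For
$\lambda\gg 1$ the form
$$
f:=g+\lambda\, t^2(x^2+y^2+z^2)^{k-3}
$$
is nonnegative, its only real zeros are the $p_i$, and its Hessians there are
definite. Thus $\delta(f)=3k$. If $f^r=\sum g_i^2$ with $r$ odd, then each
$g_i|_T$ gives a section of $\eta^r\cong\eta$, hence vanishes. This is
impossible, so $f$ is stubborn.
\end{exmp}

The proof has two steps. The first uses the method by which Koll\'ar
\cite[Thm.~3 and Prop.~11]{kol} describes bounded meromorphic functions on the
bidisc: when every blow-up is real, a bound that holds at real points only
already forces divisibility on the resolution.

\begin{prop}\label{bdd.prop}
In the notation of Definition~\ref{res.defn}, the following are equivalent for
a real form $g$ of degree $rk$.
\begin{enumerate}
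\item $g^2\leq c\cdot f^r$ on $\R^3$ for some $c>0$.
\item $\pi^*g/\sigma^r$ is a regular section of $\OO_X(rD)$.
\end{enumerate}
In particular, $f^r$ is a sum of squares iff $F^r$ is a sum of squares of
sections of $\OO_X(rD)$.
\end{prop}

Real blow-ups are also used in \cite{bkr, six}, and rings of bounded
polynomials are described through compactifications in \cite{ps}.

The second step is a Positivstellensatz for big line bundles on surfaces. For
ample $D$ it is due to Scheiderer \cite{sch}; then $C_1$ and $\Gamma$ are empty.

\begin{thm}\label{psatz.thm}
Let $X,D,F$ be as in Definition~\ref{split.defn}, with $D$ big. Then $F^r$ is a
sum of squares of sections of $\OO_X(rD)$ for some odd $r$ iff $F$ is split.
\end{thm}

\begin{say}[Proof of Proposition~\ref{bdd.prop}]
The rational section $s:=\pi^*g/\sigma^r$ can have poles only along
$\pi$-exceptional curves, and $s^2/F^r=\pi^*(g^2/f^r)$. If $s$ is regular, then
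$s^2/F^r$ is continuous on the compact set $X(\R)$, which gives
(\ref{bdd.prop}.1).

Every exceptional curve is isomorphic to $\PP^1_{\R}$. If $s$ has a pole along
one of them, take a real analytic arc transversal to it at a general real
point. Then $s^2/F^r$ is unbounded on this arc, so (\ref{bdd.prop}.1) fails.

If $f^r=\sum g_i^2$, then $g_i^2\leq f^r$, so
$F^r=\sum(\pi^*g_i/\sigma^r)^2$ with regular summands. Conversely, if $s$ is a
section of $\OO_X(rD)$, then $\sigma^rs$ is the pull-back of a form of degree
$rk$. \qed

\smallskip
As in \cite{kol}, one can go on to an ideal membership. Set
$I:=\pi_*\OO_X(-E)$. Since $-E$ is $\pi$-nef, Zariski's theory of complete
ideals \cite{zar}, \cite[Thms.~7.1 and 12.1]{lip} gives
$\pi_*\OO_X(-rE)=I^r$. Thus (\ref{bdd.prop}.1) holds iff $g$ lies in $I^r$ at
every point. We only need the form (\ref{bdd.prop}.2).
\end{say}

The functions $g/f^j$ of degree 0 that are bounded on the real plane are
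therefore the regular functions on $X\setminus C$. We next identify their ring
when $D$ is big. The argument is classical, compare \cite{goo}.

\begin{say}[Contracting $\Gamma$]\label{contr.say}
Let $X,D,F$ be as in Definition~\ref{split.defn}. If a divisor supported on $C$
has positive self-intersection, then so does its positive or its negative part,
and hence $D$ is big.

Conversely, let $D$ be big. Choose $m$ such that $|mC|$ maps $X$ to a surface,
and subtract the fixed part from $mC$. What remains is an effective, nef
divisor supported on $C$, with positive self-intersection. Its part $P$ on some
connected component of $C_{\C}$ has the same properties. By the Hodge index
theorem this component is unique, hence invariant under conjugation. This
defines $C_0$.

Since $P^2>0$, we have $P\cdot G>0$ for some irreducible component $G$ of
$C_0$. Suppose that $P\cdot G'=0$ for another one. By connectedness we may
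assume that $G'$ meets $G$. For $N\gg 1$ the divisor $NP+G$ is nef, and it is
positive on $G'$ and on every curve on which $P$ was positive. After finitely
many such replacements $P$ is positive on every component of $C_0$. Finally,
replace $P$ by $NP+C_0$ and add its conjugate. Now $P$ is real and effective,
it has the same support as $C_0$, and $\OO_P(P)$ is ample.

An effective divisor with ample normal bundle has a base point free multiple
\cite[Exmp.~1.2.30]{laz}. We get a birational morphism $\phi:X\to Y$ onto a
normal projective surface over $\R$, such that a multiple of $P$ is the
pull-back of an ample divisor. Let $W\subset Y$ be the complement of this ample
divisor and $A:=H^0(W,\OO_W)$. Then the following hold.
\begin{enumerate}
\item $W$ is normal and affine, and $\phi:V:=X\setminus C_0\to W$ is proper
with $\phi_*\OO_V=\OO_W$.
\item The curves contracted by $\phi$ are those with $P\cdot G=0$, that is,
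the components of $\Gamma$. So there are finitely many, and their intersection
matrix is negative definite. The connected components $\Gamma_\alpha$ of
$\Gamma_{\C}$ map to distinct points $w_\alpha\in W(\C)$, and $w_\alpha$ is real
iff $\Gamma_\alpha$ is invariant under conjugation.
\item Every regular function on $V\setminus\Gamma$ extends to $W$, since $W$
is normal.
\item $W(\R)$ is compact. Indeed, $X(\R)\subset V$, and $W(\R)$ is the union of
$\phi(X(\R))$ and the real points among the $w_\alpha$.
\end{enumerate}
\end{say}

\begin{say}[Proof of Theorem~\ref{psatz.thm}; necessity]
Let $F^r=\sum s_i^2$ with $r$ odd. The functions $b_{ij}:=s_is_j/F^r$ are
regular on $V\setminus\Gamma$, so they are in $A$ by (\ref{contr.say}.3).
They satisfy
$$
\tsum_i b_{ii}=1\quad\text{and}\quad b_{ii}b_{jj}=b_{ij}^2 .
$$
For each $\alpha$ choose $i$ with $b_{ii}(w_\alpha)\neq 0$. If $w_\alpha$ is
real, the second equation shows that the nonzero $b_{jj}(w_\alpha)$ all have
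the same sign, and then the first gives $b_{ii}(w_\alpha)>0$.

Near $\Gamma_\alpha$ the function $b_{ii}$ is a unit, so
$2\operatorname{div}(s_i)=rC$ there. As $r$ is odd and $\alpha$ is arbitrary,
all multiplicities of $C_1$ are even. This is (\ref{split.defn}.1).

The rational section $t:=s_i/(\beta F^{(r-1)/2})$ of $\OO_X(D-B)$ satisfies
$t^2=b_{ii}F/\beta^2$, so it is regular near $\Gamma_\alpha$. Hence
$t/\sqrt{b_{ii}(w_\alpha)}$ restricts to a square root of $F/\beta^2$ on
$\Gamma_\alpha$, and this root is real if $w_\alpha$ is. For a pair of distinct
conjugate components, take such a root on one and its conjugate on the other.
Together they give (\ref{split.defn}.2). \qed
\end{say}

For the converse we need a partition of unity, a version of the Basic Lemma of
\cite{kms}.

\begin{lem}\label{part.lem}
Let $W$ be an affine variety over $\R$ with coordinate ring $A$, such that
$W(\R)$ is compact. Assume that $h_1,\dots,h_N\in A$ generate the unit ideal
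and are nonnegative on $W(\R)$. Then $\sum u_ih_i=1$ for some sums of squares
$u_i\in A$.
\end{lem}

Proof. Write $\sum b_ih_i=1$ with $b_i\in A$. The function $h:=\sum h_i$ is
positive on $W(\R)$. For any $u\in A$, the elements $u_i:=u+b_i(1-uh)$ satisfy
$\sum u_ih_i=1$. By the Weierstrass approximation theorem we can choose $u$ so
close to $1/h$ on $W(\R)$ that every $u_i$ is positive there. By Schm\"udgen's
theorem \cite{smu}, an element of $A$ that is positive on the compact set
$W(\R)$ is a sum of squares in $A$. \qed

\begin{say}[Proof of Theorem~\ref{psatz.thm}; sufficiency]
Assume that $F$ is split. Set $F':=F/\beta^2$, $L:=\OO_V(D-B)$ and
$M:=H^0(V,L)$. The section $F'$ has no zeros on $V$. For $s\in M$ we thus get a
function $h_s:=s^2/F'\in A$.

First, $h_s\geq 0$ on $W(\R)$. At the points of $\phi(X(\R))$ this holds
because $F'$ is positive on $X(\R)$. At a real $w_\alpha$ we have
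$F'|_{\Gamma_\alpha}=t^2$ with $t$ real. Then $s/t$ is a real constant on
$\Gamma_\alpha$, and $h_s(w_\alpha)$ is its square.

Second, the $h_s$ have no common zero on $W(\C)$. To see this, make
$\OO_V\oplus L$ into an algebra by $s\cdot s':=ss'/F'$. Its spectrum is an
\'etale double cover $\tilde V\to V$, and the Stein factorization of the proper
morphism $\tilde V\to W$ is
$$
\tilde V\longrightarrow \tilde W:=\operatorname{Spec}(A\oplus M)
\longrightarrow W .
$$
For $w\in W(\C)$, the fiber $\phi^{-1}(w)$ is a point or some $\Gamma_\alpha$.
In both cases $F'$ has a square root on it, so its preimage in $\tilde V(\C)$
has two connected components, interchanged by the covering involution. Hence
$\tilde W$ has two distinct complex points over $w$, also interchanged by the
involution. They agree on $A$ and take opposite values on $M$. So some $s\in M$
is nonzero at these points, which says that $h_s(w)\neq 0$.

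By the Nullstellensatz, finitely many $h_{s_1},\dots,h_{s_N}$ generate the unit
ideal of $A$. By (\ref{contr.say}.4) and Lemma~\ref{part.lem} we can write
$1=\sum_{i,j}c_{ij}^2h_{s_i}$ with $c_{ij}\in A$. That is,
$$
F=\tsum_{i,j}(\beta c_{ij}s_i)^2\quad\text{on } V.
$$
Since $F$ vanishes along $C_0=X\setminus V$, for $m\gg 1$ each
$F^m\beta c_{ij}s_i$ extends to a section of $\OO_X((2m+1)D)$. The squares of
these sections add up to $F^{2m+1}$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}]
A sum of two squares is not stubborn. If $D$ is big, then $f$ is not stubborn
iff $F$ is split, by Proposition~\ref{bdd.prop} and Theorem~\ref{psatz.thm}.
It remains to show that if $D$ is not big and $f^r=\sum g_i^2$ with $r$ odd and
$g_1\neq 0$, then $f$ is a sum of two squares.

By Proposition~\ref{bdd.prop}, the $g_i/g_1$ are quotients of sections of
$\OO_X(rD)$. So they generate a field of transcendence degree $\leq 1$ over
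$\R$. By L\"uroth's theorem, applied on a general line, this field is $\R$ or
$\R(t)$. In these fields every sum of squares is a sum of two squares. Applying
this to $f^r/g_1^2$ and clearing denominators, we get real polynomials
$h\neq 0,u,v$ with
$$
h^2f=(u+iv)(u-iv).
$$
A real polynomial that is irreducible over $\C$ divides the right side an even
number of times, hence also $f$. The other irreducible real factors of $f$ are
of the form $\pm q\bar q$. Since $f\geq 0$, we conclude that $f=Q\bar Q$ for a
complex form $Q$. Thus $f$ is a sum of two squares. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{num.cor}]
If $f$ is irreducible over $\C$, then it is not a sum of two squares,
$C_1=0$, and $D$ is big iff $C^2=4(k^2-\delta(f))>0$. This gives
(\ref{num.cor}.1).

Assume next that $\delta(f)<3k$. Then $D^2>0$, so $D$ is big. We need to show
that $F$ is split. Let $K=-3H+\sum E_i$ be the canonical class.

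\smallskip
\emph{Claim.} There is no integral class $Z=eH-\sum\mu_iE_i$ with $e\geq 1$,
$D\cdot Z\leq 0$ and $Z^2+K\cdot Z\geq 0$.
\smallskip

The last two inequalities say that
$$
s:=\tsum a_i\mu_i\geq ek\quad\text{and}\quad
\tsum\mu_i(\mu_i-1)\leq e^2-3e .
$$
They force $e\geq 3$, and they stay true if the negative $\mu_i$ are replaced
by 0. Then $\sum\mu_i\leq s$, and the Cauchy--Schwarz inequality gives
$s^2\leq\delta(f)(e^2-3e+s)$. Therefore
$$
\delta(f)\geq\frac{s^2}{e^2-3e+s}\geq\frac{ek^2}{e+k-3}\geq 3k,
$$
where the last step is $(e-3)(k-3)\geq 0$. This proves the Claim.

Conjugation acts trivially on $\operatorname{Pic}X_{\C}$. An irreducible
component $G$ of $\Gamma_{\C}$ has $G^2<0$, so it is the only curve in its
class. Hence it is defined over $\R$.

Suppose that $G$ has no real points. Then it is not $\pi$-exceptional, and
every real line bundle has even degree on it. So its class is $2Z$, where $Z$
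is integral, $Z\cdot H\geq 1$ and $Z^2\leq-1$. Adjunction gives
$4Z^2+2K\cdot Z\geq-2$, so $Z^2+K\cdot Z\geq-1-Z^2\geq 0$. By the Claim,
$D\cdot G>0$.

If $C_1\neq 0$, then $C_1^2<0$, so $2D\cdot G=C_1\cdot G<0$ for some component
$G$ of $C_1$. This $G$ has no real points, a contradiction. Thus $C_1=0$.
It follows that every component $G$ of $\Gamma$ has $D\cdot G=0$, and therefore
has a real point.

Next, $H^1(\Gamma_\alpha,\OO_{\Gamma_\alpha})=0$ for every $\alpha$. This is
clear if $\Gamma_\alpha$ is $\pi$-exceptional, and otherwise it follows from
adjunction and the Claim for $Z=\Gamma_\alpha$. Since $\OO_X(D)$ has degree 0
on every component, it is trivial on $\Gamma_\alpha$. So
$F|_{\Gamma_\alpha}=ct^2$ for a real generator $t$ and some $c\in\R$.
Evaluating at a real point shows that $c>0$. Thus $F$ is split. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{extr.cor}]
The pairs of real forms $g,h$ of degree $k$ with $k^2$ distinct real common
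zeros $p_1,\dots,p_{k^2}$ form a nonempty open set. The reducible forms have
codimension $\geq 2$. We may thus assume that every member of the complex
pencil $\langle g,h\rangle$ is irreducible, and that $(g+ih=0)$ is smooth. The
only singularities of $f_0:=g^2+h^2$ are then nodes at the $p_i$. Set
$n:=k^2-1$.

We remove one node by Brusotti's method. Fix an affine chart containing the
$p_i$. A form $f$ of degree $2k$ near $f_0$ has a unique critical point
$p_i(f)$ near $p_i$; let $v_i(f)$ be the critical value. The differential of
$v_i$ at $f_0$ is evaluation at $p_i$. These differentials are independent,
since a complete intersection of type $(k,k)$ imposes independent conditions
in degrees $\geq 2k-2$. So the real forms near $f_0$ with
$$
v_1(f)=\cdots=v_n(f)=0<v_{k^2}(f)
$$
make up a nonempty manifold $\Sigma$ of codimension $n$. Each $f\in\Sigma$ is
nonnegative. Its real zeros are $n$ nodes, and it has no other complex
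singularities. It is irreducible over $\C$: the two branches at each node are
conjugate, so a reducible $f$ would have just two components, conjugate to each
other, and these would meet in $k^2>n$ nodes.

On the blow-up at $p_1,\dots,p_n$, the class $D=kH-\sum E_i$ has $D^2=1$, and
$|D|$ contains a pencil all of whose members are irreducible. Any irreducible
curve $G$ meets some member, so $D\cdot G>0$. Thus $D$ is ample by Nakai's
criterion. Ampleness is an open condition, so after shrinking $\Sigma$ the
divisor $D$ of every $f\in\Sigma$ is ample. Then $C_1$ and $\Gamma$ are empty,
and $f$ is not stubborn by Theorem~\ref{main.thm}.

Let $S$ be the Severi variety of irreducible plane curves of degree $d=2k$
whose singularities are exactly $n$ nodes. It has codimension $n$, and it is
irreducible by \cite{har}. Hence the curves given by $\Sigma$ are Zariski dense
in $S$. By \cite[Thm.~3.9]{tre}, if
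$$
\tfrac16 d(d+3)\leq n\leq\tfrac12(d-1)(d-2)\quad\text{and}\quad(d,n)\neq(6,9),
$$
then the map that sends a curve of $S$ to its set of nodes is birational onto
its image. These conditions hold for $k\geq 4$. The members of $|2D|$ near $C$
give curves in $S$ with the same nodes as $f$. Therefore
$h^0(X,\OO_X(2D))=1$ for a general $f\in\Sigma$.

For such an $f$, Proposition~\ref{bdd.prop} with $r=2$ shows that every form
$f_1$ of degree $2k$ with $0\leq f_1\leq f$ is a constant multiple of $f$. So
$f$ spans an extreme ray. If it were a sum of squares, it would be a square,
but it is irreducible. \qed
\end{say}

\begin{exmp}
In (\ref{split.defn}.2) it matters that the square root is real, and curves
without real points can obstruct.

Robinson's sextic is nonnegative, has ten real zeros and is not a sum of
squares, see \cite{rez}. So it is irreducible, and these zeros are nodes. Let
$X$ be their blow-up. The birational transform $G$ of the sextic is a smooth
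curve of genus 0 without real points, and $G^2=-4$. By \cite{art}, $G$ can be
contracted to a point of a projective surface. Let $D$ be the pull-back of a
very ample divisor; like every class on $X$, it is real. Choose a real basis
$s_0,\dots,s_N$ of $H^0(X,\OO_X(D))$ such that the common zero set of
$s_1,\dots,s_N$ is $G$. For small $\epsilon>0$, the section
$$
F:=s_1^2+\cdots+s_N^2-\epsilon s_0^2
$$
is positive on $X(\R)$. It comes from a nonnegative ternary form $f$ with ten
real zeros and $\delta(f)<k^2$. Here $C_1=0$ and $\Gamma=G$, and
$F|_G=-\epsilon s_0^2$ is a square over $\C$ but not over $\R$. By
Proposition~\ref{bdd.prop} and Theorem~\ref{psatz.thm}, $f$ is stubborn.
\end{exmp}

\begin{rem}\label{4var.rem}
Corollary~\ref{extr.cor} carries over to any number of variables $\geq 3$,
since the nonnegative ternary forms are a face of the larger cone. The
contraction in Paragraph~\ref{contr.say} is special to surfaces, and we have no
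analog of Theorem~\ref{main.thm} for four or more variables.
\end{rem}

To apply Theorem~\ref{main.thm} to a given form, one has to find $\Gamma$. The
intersection matrix of $C$ tells us whether $D$ is big. If it is, the matrix
also yields an effective divisor $P$ with the same support as $C_0$ that is
positive on every component of $C_0$. For irreducible $f$ we can take $P=C$.

\begin{prop}\label{check.prop}
Every irreducible component of $\Gamma_{\C}$ is either $\pi$-exceptional, or
the birational transform of a plane curve of degree at most
$n(P\cdot H)^2/P^2$, where $n$ is the number of blow-ups.
\end{prop}

Proof. Write the class of $P$ as $bH-\sum b_iE_i$ and that of the component as
$eH-\sum\mu_iE_i$, with $e\geq 1$ and $0\leq\mu_i\leq e$. Adjunction gives
$\sum\mu_i(\mu_i-1)\leq(e-1)(e-2)$, so $\sum\mu_i^2\leq e^2+ne$. The component
is disjoint from $P$, hence
$$
e^2b^2=\bigl(\tsum b_i\mu_i\bigr)^2\leq(b^2-P^2)(e^2+ne).
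$$
This implies that $eP^2\leq nb^2$. \qed

\smallskip
Thus only finitely many classes can occur. Each component of $\Gamma$ is the
only member of its linear system, so it is found by linear algebra. Then
(\ref{split.defn}.2) asks for a real solution of a finite system of quadratic
equations.

\end{document}
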